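\documentclass[11pt,a4paper]{article}
\usepackage{cite}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.pathreplacing}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black,urlcolor=blue!60!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cd}{\C^d}
\newcommand{\Cdbar}{\overline{\C^d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mj}{\prec}

\title{A short proof of majorization for the channels\\
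that add or remove a box of a Young diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reuvers recently showed that coherent states are optimal, in the sense of majorization, for the four $U(d)$-covariant channels that change a Young diagram by one box, and he found the optimal spectra. We give a short proof of this result. The main point is that the Clebsch--Gordan map, once it is normalized at the highest weight vectors, has compressions whose norms cannot increase when arbitrary columns are added to the diagram. This follows from Schur's lemma and one matrix element. Both the remaining estimate and the hook length formula for the optimal spectrum come from a single identity for highest weight vectors.
\end{abstract}

\section{Introduction}\label{sec:intro}

The question whether coherent states have the least entropy goes back to Wehrl~\cite{Wehrl}, and for Glauber states it was answered by Lieb~\cite{Lieb78}. To settle the corresponding question for spins, Lieb and Solovej~\cite{LS14} proved a stronger statement about certain covariant channels $\Lambda$ between representations of $SU(2)$: if $\rho_0$ is coherent, then
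\begin{equation}\label{eq:LS}
\Lambda(\rho)\ \mj\ \Lambda(\rho_0)\qquad\text{for every state }\rho,
\end{equation}
where $\mj$ denotes majorization. They later extended \eqref{eq:LS} to symmetric representations of $SU(d)$~\cite{LS16}.

For general Young diagrams, Reuvers~\cite{Reuvers26} proved \eqref{eq:LS} for the four channels that add or remove a single box. If the box in row $j$ and column $m$ is removed, his result says that the $k\leq j$ largest eigenvalues of any output add up to at most
\begin{equation}\label{eq:hookintro}
\prod_{a=1}^{j-k}\Big(1-\frac1{h_a}\Big),
\end{equation}
where $h_a$ is the hook length of the box $(a,m)$, and that coherent states give equality. The case $k=1$ is in his earlier paper~\cite{Reuvers19}, and the case of a single column is the Pauli principle.

The proof in~\cite{Reuvers26} combines a Casimir estimate, which is sharp for diagrams of a special shape, with two different ways of deleting columns. Short columns are handled by an operator identity that rests on Pieri's rule for exterior powers. Tall columns are handled by an inclusion between subrepresentations. Neither argument applies to the other kind of column~\cite[Rem.~3.9]{Reuvers26}. The coherent-state output is computed separately, by restriction to the subgroups $U(n)$, and is brought into the form \eqref{eq:hookintro} with the hook-content formula.

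\medskip
In this paper we show that most of this can be avoided, for two reasons. First, there is no need to distinguish between kinds of columns. One inequality, Proposition~\ref{prop:columns}, deletes any set of them at once, and its constant is a ratio of two Clebsch--Gordan coefficients that is exactly what the coherent state requires. Second, the equations that define a highest weight vector imply a recursion for the norms of its components (Lemma~\ref{lem:hw}). This recursion gives \eqref{eq:hookintro} for the coherent state directly, and it also gives every eigenvalue needed for the Casimir estimate. We use no branching rule, no Pieri rule for exterior powers and no hook-content formula. Weyl's dimension formula appears only in the last line, to write the answer for adding a box in the form of~\cite{Reuvers26}.

Several ideas are taken from earlier work. The plan of deleting columns and then applying a Casimir bound comes from~\cite{Reuvers26}, as do the reduction to an operator norm and the use of duality. Our Proposition~\ref{prop:casimir} is the dual form of Proposition~3.13 there. The intertwiner in our Proposition~\ref{prop:columns} appears, for one short column, in the proof of Proposition~3.6 there; what we add is that it gives a sharp inequality with no hypothesis on the columns. The operator $X$ of Section~\ref{sec:hw}, its eigenvalues and its relation to Clebsch--Gordan coefficients are classical, and belong to the theory of characteristic identities~\cite{Green71}, \cite[\S2.4]{Molev06}. Apart from the textbook facts stated in Section~\ref{sec:main}, everything we use is proved below.

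\section{Main results}\label{sec:main}

\subsection{Notation}\label{sec:notation}

We write $e_1,\dots,e_d$ for the standard basis of both $\Cd$ and $\Z^d$. The matrix unit $|e_a\rangle\langle e_b|$ is denoted by $E_{ab}$, and so is its action in any unitary representation of $U(d)$; thus $E_{ab}^\dagger=E_{ba}$. A \emph{highest weight vector} is a nonzero weight vector killed by all $E_{ab}$ with $a<b$. A weight $\mu\in\Z^d$ is \emph{dominant} if $\mu_1\geq\dots\geq\mu_d$. It then labels an irreducible representation $V_\mu$, whose highest weight vectors are the nonzero multiples of a unit vector $v_\mu$. The states in the $U(d)$-orbit of $|v_\mu\rangle\langle v_\mu|$ are called \emph{coherent}. We need the following standard facts~\cite{GoodmanWallach}, in which $\mu,\alpha,\beta$ are dominant.
\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=0pt]
\item\label{F:pieri} If $\mu-e_j$ is dominant, then $V_\mu$ has multiplicity one in $V_{\mu-e_j}\otimes\Cd$.
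\item\label{F:cartan} There is an isometric intertwiner $V_{\alpha+\beta}\to V_\alpha\otimes V_\beta$ that sends $v_{\alpha+\beta}$ to $v_\alpha\otimes v_\beta$.
\item\label{F:weights} All entries of all weights of $V_\mu$ lie between $\mu_d$ and $\mu_1$.
\item\label{F:dual} The complex conjugate of $V_\mu$ is isomorphic to $V_{\mu^*}$, where $\mu^*:=(-\mu_d,\dots,-\mu_1)$.
\end{enumerate}

For a density matrix $A$, let $s_k(A)$ be the sum of its $k$ largest eigenvalues, padded with zeros if necessary. By Ky Fan's principle~\cite{MOA}, $s_k(A)$ is the maximum of $\Tr(\Pi A)$ over orthogonal projections of rank at most $k$, so $s_k$ is convex. The relation $A\mj B$ means that $s_k(A)\leq s_k(B)$ for all $k$.

Fix a row $j$, and call $\mu$ \emph{admissible} if both $\mu$ and $\lambda:=\mu-e_j$ are dominant. Put
\begin{equation}\label{eq:h}
h_a=h_a(\mu):=\mu_a-\mu_j+j-a+1\qquad(1\leq a\leq j),
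\end{equation}
so that $h_j=1$ and $h_a\geq2$ for $a<j$. When $\mu$ and $\lambda$ are Young diagrams, they differ by the box $(j,m)$ with $m=\mu_j$, and $h_a$ is the hook length of the box $(a,m)$ of $\mu$. We allow negative entries as well, because this shortens the passage to dual representations.

\subsection{The four channels}\label{sec:channels}

Let $\mu$ be admissible. By \ref{F:pieri} and \ref{F:dual}, there are isometric intertwiners
\[
T:V_\mu\to V_\lambda\otimes\Cd,\qquad S:V_\lambda\to V_\mu\otimes\Cdbar,
\]
each determined up to a phase; here $U\in U(d)$ acts on $\Cdbar$ by the matrix $\overline U$. The channels of~\cite{Reuvers26}, where $\mu$ is called $\lambda^+$, are
\begin{align*}
\Phi_-(\rho)&:=\Tr_{\Cd}\,T\rho T^\dagger, & \Psi_-(\rho)&:=\Tr_{V_\lambda}T\rho T^\dagger,\\
\Phi_+(\sigma)&:=\Tr_{\Cdbar}\,S\sigma S^\dagger, & \Psi_+(\sigma)&:=\Tr_{V_\mu}S\sigma S^\dagger .
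\end{align*}
They are covariant, so among the coherent inputs we need only consider $\rho_0:=|v_\mu\rangle\langle v_\mu|$ and $\sigma_0:=|v_\lambda\rangle\langle v_\lambda|$.

\subsection{Removing a box}\label{sec:removing}

\begin{theorem}[Removing a box; {\cite[Thm.~2.1]{Reuvers26}}]\label{thm:remove}
All states $\rho$ on $V_\mu$ satisfy
\[
\Phi_-(\rho)\mj\Phi_-(\rho_0)\qquad\text{and}\qquad\Psi_-(\rho)\mj\Psi_-(\rho_0).
\]
The two right-hand sides share their nonzero eigenvalues. In the standard basis, $\Psi_-(\rho_0)=\operatorname{diag}(p_1,\dots,p_j,0,\dots,0)$, where, for $1\leq a\leq j$ and $1\leq k\leq j$,
\begin{equation}\label{eq:hooks}
p_a=\frac1{h_a}\prod_{b<a}\Big(1-\frac1{h_b}\Big)>0,\qquad
s_k\big(\Psi_-(\rho_0)\big)=\prod_{b=1}^{j-k}\Big(1-\frac1{h_b}\Big).
\end{equation}
\end{theorem}

\subsection{Adding a box}\label{sec:adding}

For $j\leq n\leq d$, let $\kappa_n:=D_n(\mu)/D_n(\lambda)$, where
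\begin{equation}\label{eq:weyl}
D_n(\mu)=\prod_{a<b\leq n}\frac{\mu_a-\mu_b+b-a}{b-a}
\end{equation}
is Weyl's formula for the dimension of the $U(n)$-representation with highest weight $(\mu_1,\dots,\mu_n)$.

\begin{theorem}[Adding a box; {\cite[Thm.~2.2]{Reuvers26}}]\label{thm:add}
All states $\sigma$ on $V_\lambda$ satisfy
\[
\Phi_+(\sigma)\mj\Phi_+(\sigma_0)\qquad\text{and}\qquad\Psi_+(\sigma)\mj\Psi_+(\sigma_0).
\]
The two right-hand sides share their nonzero eigenvalues. In the standard basis, $\Psi_+(\sigma_0)$ is a diagonal matrix of rank $d-j+1$, and
\begin{equation}\label{eq:kappa}
s_k\big(\Psi_+(\sigma_0)\big)=\frac{\kappa_{j+k-1}}{\kappa_d}\qquad(1\leq k\leq d-j+1).
\end{equation}
\end{theorem}

Since $A\mj B$ implies $\Tr f(A)\geq\Tr f(B)$ for concave $f$~\cite{MOA}, the minimal output entropy of each of the four channels is attained at coherent states. The description of all minimizers is a separate theorem of~\cite{Reuvers26}, which we do not revisit.

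\section{Proofs}\label{sec:proof}

\subsection{Strategy}\label{sec:strategy}

We shall compare different admissible weights, with the row $j$ held fixed, so we write $T^\mu$ for $T$ when necessary. Expand
\[
T^\mu v_\mu=\sum_{a=1}^dx_a\otimes e_a,\qquad p_a(\mu):=\|x_a\|^2,\qquad q_a(\mu):=\sum_{b\geq a}p_b(\mu).
\]
Let $\Pi_k$ be the projection onto $\C^k=\operatorname{span}(e_1,\dots,e_k)$, always acting on the last tensor factor. Theorem~\ref{thm:remove} comes down to the inequality
\begin{equation}\label{eq:target}
\|\Pi_kT^\mu\|^2\ \leq\ q_{j-k+1}(\mu)\qquad(1\leq k\leq j).
\end{equation}
After division by $p_j(\mu)$, the left-hand side can only grow when columns are deleted (Proposition~\ref{prop:columns}), while the right-hand side depends only on the differences between the rows $j-k+1,\dots,j$ (Corollary~\ref{cor:coherent}). So we keep just the column of the box and the columns that record these differences (Figure~\ref{fig:window}). For what is left, \eqref{eq:target} is the Casimir bound (Proposition~\ref{prop:casimir}).

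\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.58]
\fill[blue!15] (2,0) rectangle (4,-3);
\fill[blue!15] (2,-3) rectangle (3,-4);
\foreach \r/\len in {1/7,2/5,3/4,4/3,5/1}{
  \foreach \c in {1,...,\len}{ \draw (\c-1,-\r+1) rectangle (\c,-\r); }
}
\node at (2.5,-3.5) {$\bullet$};
\draw[decorate,decoration={brace,amplitude=4pt}] (5.4,-2) -- (5.4,-4) node[midway,right=6pt] {\small rows $j-k+1,\dots,j$};
\end{tikzpicture}
\caption{For $\mu=(7,5,4,3,1)$, $j=4$ and $k=2$, the shaded columns form $\beta=(2,2,2,1,0)$. The other columns, on both sides of the box $\bullet$, form $\alpha=(5,3,2,2,1)$ and are deleted in one step.}
\label{fig:window}
\end{figure}

\subsection{Reduction to an operator norm}\label{sec:norm}

\begin{lemma}\label{lem:norm}
For $k\leq d$ and every state $\rho$, both $s_k(\Phi_-(\rho))$ and $s_k(\Psi_-(\rho))$ are at most $\|\Pi_kT\|^2$.
\end{lemma}

\begin{proof}
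By convexity we may take $\rho=|\phi\rangle\langle\phi|$. The two outputs are then the marginals of the vector $T\phi$, and have the same nonzero eigenvalues. By covariance, we may rotate $\phi$ so that $e_1,\dots,e_k$ are eigenvectors of $\Psi_-(\rho)$ for its $k$ largest eigenvalues. Then $s_k(\Psi_-(\rho))=\|\Pi_kT\phi\|^2$.
\end{proof}

\subsection{Highest weight vectors and the coherent state}\label{sec:hw}

For a finite-dimensional unitary representation $V$ of $U(d)$, consider the operator
\[
X:=\sum_{a,b=1}^dE_{ba}\otimes E_{ab}\qquad\text{on }V\otimes\Cd .
\]
It is self-adjoint and commutes with $U(d)$.

\begin{lemma}\label{lem:hw}
Let $u=\sum_ax_a\otimes e_a\in V\otimes\Cd$ be a highest weight vector of weight $\eta$ with $Xu=cu$. Then
\begin{equation}\label{eq:recursion}
(\eta_a-a-c)\,\|x_a\|^2=\sum_{b>a}\|x_b\|^2\qquad\text{for all }a.
\end{equation}
If $r$ is the largest index with $x_r\neq0$, then $c=\eta_r-r$, and $x_r$ is a highest weight vector of weight $\eta-e_r$.
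\end{lemma}

\begin{proof}
The vector $x_a$ has weight $\eta-e_a$. In components, the equations $E_{ab}u=0$ and $Xu=cu$ read
\[
E_{ab}x_l=-\delta_{al}\,x_b\quad(a<b),\qquad\qquad\sum_bE_{ba}x_b=c\,x_a .
\]
The first shows that $x_r$ is killed by all $E_{ab}$ with $a<b$. It also gives
\[
\ip{x_a}{E_{ba}x_b}=\begin{cases}-\|x_a\|^2,&b<a,\\ (\eta_a-1)\|x_a\|^2,&b=a,\\ \ip{E_{ab}x_a}{x_b}=-\|x_b\|^2,&b>a,\end{cases}
\]
where the middle line uses the weight of $x_a$. Summing over $b$ and using the second equation gives \eqref{eq:recursion}. For $a=r$ this says that $c=\eta_r-r$.
\end{proof}

\begin{corollary}[The coherent state]\label{cor:coherent}
Let $\mu$ be admissible. On the range of $T^\mu$, the operator $X$ equals $\mu_j-j$. The component $x_j$ of $T^\mu v_\mu$ is a multiple of $v_{\mu-e_j}$, the components $x_a$ with $a>j$ vanish, and
\begin{equation}\label{eq:q}
q_a(\mu)=\prod_{b<a}\Big(1-\frac1{h_b}\Big),\qquad p_a(\mu)=\frac{q_a(\mu)}{h_a}>0\qquad(a\leq j).
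\end{equation}
\end{corollary}

\begin{proof}
By \ref{F:pieri} and Schur's lemma, $X$ is a scalar $c$ on the range of $T^\mu$, so Lemma~\ref{lem:hw} applies to $u=T^\mu v_\mu$ and $V=V_{\mu-e_j}$. The only highest weight of $V$ is $\mu-e_j$. Hence $r=j$, the vector $x_j$ is a multiple of $v_{\mu-e_j}$, and $c=\mu_j-j$. For $a\leq j$, adding $p_a$ to both sides of \eqref{eq:recursion} gives $h_ap_a=q_a$. Therefore $q_{a+1}=q_a-p_a=(1-1/h_a)\,q_a$, and $q_1=1$.
\end{proof}

\subsection{Deleting columns}\label{sec:columns}

\begin{proposition}[Monotonicity]\label{prop:columns}
Let $\mu=\alpha+\beta$, with $\alpha$ dominant and $\beta$ admissible. Then, for every $k\leq d$,
\[
\frac{\|\Pi_kT^\mu\|^2}{p_j(\mu)}\ \leq\ \frac{\|\Pi_kT^\beta\|^2}{p_j(\beta)} .
\]
\end{proposition}

\begin{proof}
Let $\iota:V_\mu\to V_\alpha\otimes V_\beta$ and $\iota':V_{\mu-e_j}\to V_\alpha\otimes V_{\beta-e_j}$ be the isometries of \ref{F:cartan}. By \ref{F:pieri}, every intertwiner $V_\mu\to V_{\mu-e_j}\otimes\Cd$ is a multiple of $T^\mu$. So there is a scalar $\theta$ with
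\begin{equation}\label{eq:theta}
(\iota'\otimes\one)^\dagger\,(\one\otimes T^\beta)\,\iota=\theta\,T^\mu .
\end{equation}
Now $\Pi_k$ acts on the factor $\Cd$, which $\iota'$ does not touch, and $\iota$ and $\iota'$ have norm one. Hence $|\theta|\,\|\Pi_kT^\mu\|\leq\|\Pi_kT^\beta\|$. To find $\theta$, apply \eqref{eq:theta} to $v_\mu$ and pair the result with $v_{\mu-e_j}\otimes e_j$:
\[
\ip{v_{\beta-e_j}\otimes e_j}{T^\beta v_\beta}=\theta\,\ip{v_{\mu-e_j}\otimes e_j}{T^\mu v_\mu}.
\]
By Corollary~\ref{cor:coherent}, this gives $p_j(\beta)=|\theta|^2p_j(\mu)$.
\end{proof}

\subsection{The Casimir bound}\label{sec:casimir}

\begin{proposition}\label{prop:casimir}
Let $\beta$ be dominant, with $\beta_1=n$, $\beta_j=1$ and $\beta_a=0$ for $a>j$. Then, for every $k\leq d$,
\[
\|\Pi_kT^\beta\|^2\ \leq\ \frac{n+k-1}{n+j-1}.
\]
\end{proposition}

\begin{proof}
Take $V=V_{\beta-e_j}$, whose weights have entries in $[0,n]$ by \ref{F:weights}. Each eigenspace of $X$ contains a highest weight vector. By Lemma~\ref{lem:hw}, each eigenvalue therefore has the form $(\eta_r-1)-(r-1)$, where $1\leq r\leq d$ and $\eta_r-1$ is an entry of a weight of $V$. So $1-d\leq X\leq n$. The compression of $X$ to $V\otimes\C^k$ is the operator $X$ of the group $U(k)$ acting on $V$, so the same argument shows that it is at least $1-k$.

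On the range of $T^\beta$ we have $X=1-j$, by Corollary~\ref{cor:coherent}. Since $n-X\geq0$, it follows that $(n+j-1)\,T^\beta T^{\beta\dagger}\leq n-X$, and hence
\[
(n+j-1)\,\Pi_kT^\beta T^{\beta\dagger}\Pi_k\ \leq\ \Pi_k(n-X)\Pi_k\ \leq\ n+k-1 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:remove}}\label{sec:assembly}

Fix $1\leq k\leq j$, put $i:=j-k+1$ and $n:=\mu_i-\mu_j+1$, and split $\mu=\alpha+\beta$ as follows:
\[
\begin{array}{c|ccc}
 & a\leq i & i\leq a\leq j & a>j\\ \hline
\beta_a & n & \mu_a-\mu_j+1 & 0\\
\alpha_a & \mu_a-n & \mu_j-1 & \mu_a
\end{array}
\]
Then $\beta$ satisfies the hypotheses of Proposition~\ref{prop:casimir}, and $\alpha$ is dominant because $\mu_a\leq\mu_j-1$ for $a>j$. We have $h_a(\beta)=n+j-a$ for $a\leq i$, and $h_a(\beta)=h_a(\mu)$ for $i\leq a\leq j$. So \eqref{eq:q} gives
\[
q_i(\beta)=\prod_{a<i}\frac{n+j-a-1}{n+j-a}=\frac{n+k-1}{n+j-1},\qquad\quad
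\frac{p_j(\beta)}{q_i(\beta)}=\prod_{i\leq a<j}\Big(1-\frac1{h_a(\mu)}\Big)=\frac{p_j(\mu)}{q_i(\mu)}.
\]
Propositions~\ref{prop:columns} and~\ref{prop:casimir} now yield \eqref{eq:target}:
\[
\|\Pi_kT^\mu\|^2\ \leq\ \frac{p_j(\mu)}{p_j(\beta)}\,\|\Pi_kT^\beta\|^2\ \leq\ \frac{p_j(\mu)}{p_j(\beta)}\,q_i(\beta)\ =\ q_i(\mu).
\]
By Lemma~\ref{lem:norm}, every output of $\Phi_-$ or $\Psi_-$ thus has $s_k\leq q_i(\mu)$.

The components $x_a$ of $T^\mu v_\mu$ have distinct weights and are therefore orthogonal. So $\Psi_-(\rho_0)$ is diagonal, with the entries $p_a(\mu)$ of Corollary~\ref{cor:coherent}. Its $k$ entries $p_i,\dots,p_j$ add up to $q_i(\mu)$, so it attains the bound, and \eqref{eq:hooks} follows from \eqref{eq:q}. The state $\Phi_-(\rho_0)$ is the other marginal of $T^\mu v_\mu$ and has the same nonzero eigenvalues. For $k>j$, both coherent-state outputs have $s_k=1$, and there is nothing to prove.\qed

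\begin{remark}[The case $k=1$]
Here $\beta$ is a single column of height $j$, and Proposition~\ref{prop:casimir} is the Pauli principle. So the bound of~\cite{Reuvers19} on the largest eigenvalue is the Pauli principle followed by one application of Proposition~\ref{prop:columns}.
\end{remark}

\subsection{Duality, and proof of Theorem~\ref{thm:add}}\label{sec:duality}

Choose orthonormal bases of $V_\lambda$ and $V_\mu$, and conjugate all matrices entrywise. By \ref{F:dual}, $\overline S$ is an isometric intertwiner $V_{\lambda^*}\to V_{\mu^*}\otimes\Cd$, and $\mu^*=\lambda^*-e_{j^*}$ with $j^*:=d+1-j$. So $\overline S$ is the isometry $T$ for the weight $\lambda^*$ and the row $j^*$. If $\Phi_-'$ and $\Psi_-'$ are the channels that it defines, then
\[
\overline{\Phi_+(\sigma)}=\Phi_-'(\overline\sigma),\qquad\overline{\Psi_+(\sigma)}=\Psi_-'(\overline\sigma).
\]
The vector $\overline{v_\lambda}$ has weight $-\lambda$. Up to a phase, it is therefore the image of $v_{\lambda^*}$ under the permutation matrix $e_a\mapsto e_{d+1-a}$, and in particular $\overline{\sigma_0}$ is coherent. Since conjugation preserves spectra, Theorem~\ref{thm:remove} and covariance give both majorizations and the equality of the nonzero eigenvalues. They also show that $\Psi_+(\sigma_0)$ is diagonal of rank $j^*$.

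It remains to rewrite \eqref{eq:hooks}. For $b\geq j$, the number \eqref{eq:h} for the weight $\lambda^*$, the row $j^*$ and the index $a=d+1-b$ is $\lambda_j-\lambda_b+b-j+1$. The range $a\leq j^*-k$ corresponds to $b\geq j+k$. Hence
\[
s_k\big(\Psi_+(\sigma_0)\big)=\prod_{b=j+k}^d\frac{\lambda_j-\lambda_b+b-j}{\lambda_j-\lambda_b+b-j+1}=\prod_{b=j+k}^d\frac{\kappa_{b-1}}{\kappa_b}=\frac{\kappa_{j+k-1}}{\kappa_d},
\]
where the second equality is read off from \eqref{eq:weyl}.\qed

\end{document}
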